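\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\title{Stationary states, extinction and large scale limit for nonnegative solutions to the stochastic porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}. We study nonnegative solutions to $dX=\Delta\beta(X)dt+XdW$ in $\R^d$, where $\beta(u)$ grows like $u^m$, $m>1$, and $W$ is spatially homogeneous with covariance $Q\ge0$. Nonzero homogeneous invariant measures with finite mean exist if and only if $d\ge3$ and $\int|x|^{2-d}Q(x)dx<\infty$, however strong the noise is. In this case we classify them and prove convergence to equilibrium. We also show that the diffusive scaling limit is a deterministic equation $\partial_t\rho=\Delta\Phi(\rho)$, which is nondegenerate even when $\beta'(0)=0$.

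\section{Introduction}

Let $\xi(t)$, $t\in\R$, be a cylindrical Wiener process in $L^2(\R^d)$, $d\ge1$, on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\P)$. Let $q\in H^1(\R^d)$ be even, nonnegative and not identically zero. The noise $W(t)=q*\xi(t)$ has the bounded continuous spatial covariance $Q=q*q\ge0$. Expanding $\xi$ in an orthonormal basis gives $W=\sum_ke_k\xi_k$, with independent Brownian motions $\xi_k$ and
\begin{equation}\label{modes}
\sum_ke_k(x)e_k(y)=Q(x-y),\qquad \sum_k|\nabla e_k(x)|^2=|\nabla q|_2^2 .
\end{equation}
Our subject is the It\^o equation
\begin{equation}\label{spme}
dX=\Delta\beta(X)\,dt+X\,dW\quad\mbox{in }\R^d,\qquad X(0)=X_0\ge0 .
\end{equation}
We assume throughout that $\beta\in C^1([0,\infty))$, $\beta(0)=0$ and
\begin{equation}\label{beta}
\alpha_1u^{m-1}\le\beta'(u)\le\alpha_2(1+u^{m-1}),\qquad u\ge0,
\end{equation}
where $m>1$ and $\alpha_1,\alpha_2>0$. The model case is $\beta(u)=u^m$. With $p_s$ the kernel of $e^{s\Delta}$, we set
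\begin{equation}\label{kappa}
\kappa(r)=\int_r^\infty\!\!\int_{\R^d}p_s(x)Q(x)\,dx\,ds,\qquad \kappa=\kappa(0).
\end{equation}
Thus $\kappa<\infty$ if and only if $d\ge3$ and $\int|x|^{2-d}Q(x)dx<\infty$. For integrable $Q$ this just means $d\ge3$.

Barbu, Da Prato and R\"ockner \cite{BDR} chose the noise $XdW$ because it allows the solution to be a density. They proved existence, uniqueness and positivity in bounded domains. For the whole space see \cite{BRR}, and for later developments see \cite{Book}. The nontrivial invariant measures of \cite{DRRW} are produced by additive noise, which does not preserve the sign. With multiplicative noise and Dirichlet conditions the invariant measure is unique \cite{DGT}, so for the noise $XdW$ it is $\delta_0$. This leaves the question whether the equation has nonzero nonnegative stationary states in the whole space, and how it behaves on large scales. We know of no earlier answer for a nonlinear $\beta$.

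Much more is known for $\beta(u)=u$ and its semilinear variants. Stationary states exist when $\kappa$ is small \cite{DS,GL,CE}, and they have recently been classified in that regime \cite{JKKM}; see \cite{CG} for lattice systems. A smallness condition is needed there, since for strong noise the solution tends to zero in probability even if $d\ge3$ \cite{MSZ}.

We show that for $m>1$ there is no such transition. If $\kappa<\infty$, there is exactly one ergodic homogeneous stationary state of each finite mean, whatever the size of $\kappa$. If $\kappa=\infty$, homogeneous solutions with finite mean die out in time average. For $\kappa<\infty$ we also prove that \eqref{spme} has the hydrodynamic limit $\partial_t\rho=\Delta\Phi(\rho)$, with $\Phi'$ bounded below by a positive constant. So the noise removes the degeneracy of the equation on large scales, although on the original scale the speed of propagation remains finite \cite{BR,G,FG}.

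The idea of showing that two solutions with the same noise become ordered comes from attractive particle systems \cite{L,Re}, and was used for the stochastic Burgers equation in \cite{DGR}. The usual tools for this step, irreducibility and the strong maximum principle, are not available here. We use instead the equation satisfied by a two-point correlation function (Lemma \ref{order}). The same equation, combined with Harris' inequality \cite{H}, gives estimates uniform in time. The use of the $H^{-1}$ norm to prove a hydrodynamic limit is as in \cite{FS}; see also \cite{CDS} for uniformly parabolic equations with additive noise.

We state the results in \S2 and prove them in \S3 and \S4. Our notation is as follows.

\begin{enumerate}
\item[(i)] $|\cdot|_p$ is the $L^p$ norm in space, $S_r=e^{r\Delta}$, $G_\lambda$ is the kernel of $(\lambda-\Delta)^{-1}$, and $\tau_zF=F(\cdot+z)$. Positive constants $c,C$ may vary.

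\item[(ii)] A collection of random fields is {\it homogeneous} if its joint law with $\xi$ is invariant under translations of $\R^d$. Fields that appear together are always jointly homogeneous. We write
$$
\la F\ra=\E\int_{[0,1]^d}F\,dx,\qquad \|F\|_p=\la|F|^p\ra^{1/p},\qquad \la F\ra_T=\frac1T\int_0^T\la F(t)\ra\,dt .
$$
Both brackets are expectations, so we may speak of laws and of uniform integrability with respect to them.

\item[(iii)] On homogeneous fields $S_r$ is symmetric and contracts each $\|\cdot\|_p$. By Jensen's inequality it preserves uniform integrability, uniformly in $r$. By Bochner's theorem, for $r\le R$,
\begin{equation}\label{spec}
\|F-S_rF\|_2^2\le r\|\nabla F\|_2^2,\qquad \|S_rF-S_RF\|_2^2\le\|S_rF\|_2^2-\|S_RF\|_2^2 .
\end{equation}

\item[(iv)] If $\|F\|_p<\infty$, $1\le p<\infty$, then by the mean ergodic theorem $S_rF$ converges in $\|\cdot\|_p$ as $r\to\infty$. The limit is a spatially constant random variable, the {\it spatial average} of $F$. It equals $\la F\ra$ if $F$ is a function of $\xi$ alone.
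\end{enumerate}

\section{The main results}

Stationary states do not decay at infinity, so we first say what is meant by a solution. Extend $\beta$ as an odd function. In a ball $\O$, with zero boundary values and a datum $X_0\in L^2(\Omega,\mathcal F_s;L^2(\O))$ at time $s$, equation \eqref{spme} has a unique variational solution in $H^{-1}(\O)$, see \cite{BDR,PR}. We denote it by $X^\O(t;s,X_0)$ and extend it by zero. Let $\O_n=\{|x|<n\}$.

\begin{Definition}
Let $X_0\ge0$ be an $\mathcal F_s$-measurable random field. The solution to \eqref{spme} with datum $X_0$ at time $s$ is
\begin{equation}\label{def}
X(t;s,X_0)=\lim_{n\to\infty}X^{\O_n}(t;s,X_0\wedge n),\qquad t\ge s.
\end{equation}
\end{Definition}

By Lemma \ref{basic} below the limit is increasing. It satisfies \eqref{spme} in the sense of distributions whenever $X_0$ is locally integrable in mean and $X$ has a locally finite moment of order $m+1$, in particular for bounded data.

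We call $X_0\ge0$ {\it admissible} if it is homogeneous, independent of $\xi$, and $\la X_0\ra<\infty$. Random variables independent of $\xi$ are included in $\mathcal F_0$. A {\it homogeneous invariant measure with finite mean} is the law on $L^1_{loc}(\R^d)$ of an admissible $X_0$ such that $X(t;0,X_0)$ has the law of $X_0$ for all $t\ge0$.

\begin{Theorem}\label{T1}
{\rm(i)} Let $\kappa<\infty$. For each constant $\theta\ge0$ the limit
$$
\bar X^\theta(t)=\lim_{s\to-\infty}X(t;s,\theta)
$$
exists in $\|\cdot\|_1$. It is a distributional solution on $\R\times\R^d$, stationary in space and time and nondecreasing in $\theta$, with $\la\bar X^\theta\ra=\theta$ and $\|\bar X^\theta\|_{m+1}<\infty$. If $X_0$ is admissible with spatial average $\Theta$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}\|X(t;0,X_0)-\bar X^\Theta(t)\|_1=0 .
\end{equation}
The homogeneous invariant measures with finite mean are exactly the mixtures $\int\nu_\theta\,\mu(d\theta)$, where $\nu_\theta$ is the law of $\bar X^\theta(0)$ and $\mu$ is a probability measure on $[0,\infty)$ with finite mean.

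{\rm(ii)} Let $\kappa=\infty$. For every admissible $X_0$ the solution satisfies
\begin{equation}\label{ext}
\lim_{T\to\infty}\la X\wedge1\ra_T=0 .
\end{equation}
In particular $\delta_0$ is the only homogeneous invariant measure with finite mean.
\end{Theorem}

For $\kappa<\infty$ we define the effective nonlinearity
$$
\Phi(\theta)=\la\beta(\bar X^\theta)\ra,\qquad\theta\ge0.
$$

\begin{Theorem}\label{T2}
Let $\kappa<\infty$.

{\rm(i)} $\Phi$ is continuous and $c(\theta+\theta^m)\le\Phi(\theta)\le C(\theta+\theta^m)$. There is $c_q>0$, depending on $q$ and $d$ but not on $\beta$, such that
\begin{equation}\label{ell}
\Phi(\theta')-\Phi(\theta)\ge c_q(\theta'-\theta),\qquad0\le\theta\le\theta'.
\end{equation}

{\rm(ii)} Let $\rho_0\ge0$ be bounded, and either periodic with respect to a cubic lattice or compactly supported. Let $\rho$ be the bounded periodic, respectively bounded integrable, solution to
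\begin{equation}\label{eff}
\partial_t\rho=\Delta\Phi(\rho),\qquad\rho(0)=\rho_0 .
\end{equation}
Let $X_\eps(t,x)$ be the value at $(t/\eps^2,x/\eps)$ of the solution to \eqref{spme} with datum $\rho_0(\eps\,\cdot)$. Then for all $T>0$ and all compact $K\subset\R^d$,
\begin{equation}\label{hydro}
\lim_{\eps\to0}\E\int_0^T\!\!\int_K\big|X_\eps(t,x)-\bar X^{\rho(t,x)}(t/\eps^2,x/\eps)\big|\,dx\,dt=0 .
\end{equation}
Consequently $\iint\phi X_\eps\to\iint\phi\rho$ in $L^1(\Omega)$ for every $\phi\in C_c([0,\infty)\times\R^d)$.
\end{Theorem}

Existence, uniqueness and comparison for \eqref{eff} with a continuous increasing $\Phi$ are classical, see \cite{BC,V}.

\section{Proof of Theorem \ref{T1}}

{\bf Preliminaries}. We shall need the more general equation
\begin{equation}\label{gen}
dX=\big((\Delta-\lambda)\beta(X)+fX\big)dt+X\,dW,
\end{equation}
where $\lambda\ge0$ and $f(t,x)$ is deterministic, with $f$ and $\nabla f$ bounded. Its solution is again defined by \eqref{def}. Unless stated otherwise, $\lambda=0$ and $f=0$. The first lemma collects facts obtained by standard methods.

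\begin{Lemma}\label{basic}
{\rm(a)} The sequence in \eqref{def} is nonnegative and nondecreasing, and any other balls increasing to $\R^d$ give the same limit. The solution is nondecreasing in $X_0$ and $f$, nonincreasing in $\lambda$, and continuous along increasing sequences of data. For $s\le s'\le t$ we have $X(t;s,X_0)=X(t;s',X(s';s,X_0))$.

{\rm(b)} If $f=0$, $X_0\le A$ and $p\ge2$, then for all $y$
$$
\E\int_{|x-y|<1}X(t,x)^pdx\le CA^pe^{C_p(t-s)} .
$$

{\rm(c)} If $\E\int_KX_0+\E\int_s^T\!\int_KX^{m+1}<\infty$ for all compact $K$, then the integral form of \eqref{gen} holds in $\mathcal D'(\R^d)$, almost surely, for each $t\in[s,T]$.

{\rm(d)} Let $X_0$ be bounded and homogeneous, $s=0$, $\lambda=0$, $f=0$. Let $g\in C^2$ be convex with $g''$ bounded and $g(0)=g'(0)=0$, and put $\Gamma(u)=\int_0^u\sqrt{g''\beta'}$. Then
$$
\la|\nabla\Gamma(X)|^2\ra_T\le T^{-1}\la g(X_0)\ra+\tfrac12Q(0)\la g''(X)X^2\ra_T .
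$$
\end{Lemma}

{\bf Proof}. In a ball $\O$ put $|u|_{-1}^2=(u,(\lambda-\Delta)^{-1}u)$. By \eqref{modes} the map $(\phi_k)\mapsto\sum e_k\phi_k$ is bounded from $\ell^2(H_0^1)$ to $H^1_0$. By duality $\sum|ue_k|_{-1}^2\le C|u|_{-1}^2$, and likewise $|fu|_{-1}\le C|u|_{-1}$. Hence \cite[Theorem 4.2.4]{PR} applies in the triple $L^{m+1}\subset H^{-1}\subset(L^{m+1})^*$. It gives a unique solution $X^\O$, which depends continuously on the datum in $L^2(\Omega;H^{-1})$.

Take smooth odd functions $\beta_\eps$ such that $\beta_\eps'$ and $\beta_\eps''$ are bounded, $\eps\le\beta_\eps'(u)\le C(1+|u|^{m-1})$, and $\beta'_\eps\to\beta'$ locally uniformly. Let $U_\eps$ be the corresponding solution in $\O$ with a bounded datum. The Galerkin energy estimate shows that $U_\eps\in L^2(\Omega\times(s,T);H_0^1)$, so the It\^o formula for integral functionals \cite{K} applies. It gives
\begin{equation}\label{Lp}
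\E|U_\eps(t)|_p^p\le e^{C_p(t-s)}\E|X_0|_p^p,\qquad p\ge2,
\end{equation}
with $C_p$ independent of $\eps$ and $\O$. By It\^o's formula in $H^{-1}$, \eqref{beta} and Gronwall's lemma,
$$
\E|U_\eps(T)-X^\O(T)|_{-1}^2+\E\int_s^T|U_\eps-X^\O|_{m+1}^{m+1}\le C\,\E\int_s^T\!\!\int_\O|(\beta_\eps-\beta)(U_\eps)|^{\frac{m+1}m}.
$$
The right side tends to zero by \eqref{Lp}.

Let $U'_\eps\ge0$ be the solution in a ball $\O'\supset\O$ for data $X_0'\ge X_0$, $\lambda'\le\lambda$, $f'\ge f$. Put $w=U_\eps-U'_\eps$ and $b=\beta_\eps(U_\eps)-\beta_\eps(U'_\eps)$. Apply It\^o's formula to $\int\phi\,g_\delta(w)$, where $0\le\phi\in C_c^\infty(\O)$, $g_\delta(u)\to u_+$ and $0\le g''_\delta\le2\delta^{-1}\one_{(0,\delta)}$. The It\^o correction is $O(\delta)$. Moreover
$$
-g_\delta''(w)\nabla w\cdot\nabla b\le C_\eps\one_{\{0<w<\delta\}}|\nabla w||\nabla U'_\eps|,
$$
whose integral tends to zero with $\delta$. We obtain
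$$
\E\int w_+(t)\phi\le\E\int_s^t\!\!\int\big(-\nabla b_+\cdot\nabla\phi+|f|_\infty w_+\phi\big).
$$
By density we may take for $\phi$ the first Dirichlet eigenfunction of $\O$. Since $b_+\in H_0^1(\O)$, the first term is then nonpositive, and so $w_+=0$. The choice $U'_\eps=0$, applied to $-U_\eps$, also gives positivity. Letting $\eps\to0$ and using continuity in the datum, we get comparison and \eqref{Lp} for $X^\O$. Now (a) follows by interchanging increasing limits, and (c) by dominated convergence.

For (b) we may take $X_0=A$. Let $I_n$ be the integral in (b) for the solution in the ball of radius $n$ centred at $y$. It does not depend on $y$. For $|y|<N-n$ it is at most the same integral for $X^{\O_N}$. Integrating over these $y$ and using \eqref{Lp} gives
$$
|\O_{N-n}|\,I_n\le|\O_1||\O_N|A^pe^{C_p(t-s)}.
$$
Let $N\to\infty$ and then $n\to\infty$.

For (d) apply It\^o's formula to $\int\phi\,g(U_\eps)$ and drop the nonnegative terminal term. By \eqref{Lp}, (b) and lower semicontinuity we may let $\eps\to0$ and $\O\uparrow\R^d$. With $\Psi(u)=\int_0^ug'\beta'$ this gives
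$$
\E\iint\phi|\nabla\Gamma(X)|^2\le\E\int\phi\,g(X_0)+\E\iint\big(\Psi(X)\Delta\phi+\tfrac12Q(0)\phi\,g''(X)X^2\big).
$$
The term with $\Delta\phi$ vanishes by homogeneity. $\Box$\bigskip

By (a), homogeneous data give homogeneous solutions. We call such a solution {\it regular} if $\sup_{t\le T}\|X(t)\|_p<\infty$ for all finite $p$ and $T$. By (b), bounded data give regular solutions. By (c), a regular solution with $f=0$ satisfies
\begin{equation}\label{mass}
\la X(t)\ra=\la X_0\ra-\lambda\int_0^t\la\beta(X)\ra\,ds .
\end{equation}
For $\lambda=0$ the mean is therefore conserved, and by monotone convergence this holds for all homogeneous data.

Let $X,Y$ be solutions to \eqref{spme} with finite means. The solution restarted from $X(s)\wedge Y(s)$ lies below both of them. Hence, as in \cite{CT},
\begin{equation}\label{contr}
\la X(t)\wedge Y(t)\ra\mbox{ is nondecreasing},\qquad\|X(t)-Y(t)\|_1\mbox{ is nonincreasing}.
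\end{equation}

For homogeneous $F,G$ with finite second moments, put $\mathcal R_{F,G}(z)=\la F\,\tau_zG\ra$. This is a bounded continuous function of $z$. Let also
$$
k_{r,R}=\int_r^Rp_s\,ds,\qquad0\le r<R<\infty.
$$
This kernel is nonnegative and positive definite, and its integral is $R-r$.

\begin{Lemma}\label{two}
Let $Y_i,b_i,Z_i$, $i=1,2$, be adapted and homogeneous, with $\|\cdot\|_2$ bounded on $[0,T]$, and let $dY_i=(\Delta-\lambda)b_i\,dt+Z_i\,dW$. If $\lambda=0$ and $k=k_{r,R}$, then
\begin{equation}\label{id1}
\frac d{dt}\la Y_1\,k*Y_2\ra+\la b_1(S_r-S_R)Y_2+b_2(S_r-S_R)Y_1\ra=\int kQ\,\mathcal R_{Z_1,Z_2}\,dz .
\end{equation}
If $\lambda>0$, then
\begin{equation}\label{id2}
\frac d{dt}\la Y_1\,G_\lambda*Y_2\ra+\la b_1Y_2+b_2Y_1\ra=\int G_\lambda Q\,\mathcal R_{Z_1,Z_2}\,dz .
\end{equation}
\end{Lemma}

{\bf Proof}. It\^o's product rule for $(Y_1,\phi)(Y_2,\psi)$, with $\phi,\psi\in C_c^\infty$, shows that
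$$
\partial_t\mathcal R_{Y_1,Y_2}=(\Delta-\lambda)(\mathcal R_{b_1,Y_2}+\mathcal R_{Y_1,b_2})+Q\,\mathcal R_{Z_1,Z_2}
$$
in time-integrated form, in $\mathcal D'(\R^d)$. All these functions are bounded and continuous in $z$. After mollification and cutoff we may therefore test with $k_{r,R}$ or $G_\lambda$. It remains to use $\Delta k_{r,R}=p_R-p_r$, where $p_0=\delta_0$, and $(\lambda-\Delta)G_\lambda=\delta_0$. $\Box$\bigskip

We write $X^\theta(t)=X(t;0,\theta)$. For functions $g_1,g_2$ of polynomial growth define, at a given time,
$$
\mathcal C_r(g_1,g_2)=\la g_1(X^\theta)\,S_rg_2(X^\theta)\ra-\la g_1(X^\theta)\ra\la g_2(X^\theta)\ra .
$$

\begin{Lemma}\label{fkg}
If $g_1,g_2\ge0$ are nondecreasing, then $\mathcal C_r(g_1,g_2)\ge0$.
\end{Lemma}

{\bf Proof}. Let $F_i=\int\phi_i\,g_i(X^\theta(t))dx$, where $0\le\phi_i\in C_c$. These are square integrable functionals of the white noise $\dot\xi$ on $[0,t]\times\R^d$. Let $D$ be a bounded box in this set and $a>0$. Shift $\dot\xi$ by $a\one_D$. By Girsanov's theorem and uniqueness in balls, $X^\theta$ becomes the solution to \eqref{gen} with $f=a\,q*\one_D\ge0$. By Lemma \ref{basic}(a), $F_i$ does not decrease, almost surely.

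It follows that the conditional expectation of $F_i$, given the integrals of $\dot\xi$ over finitely many disjoint boxes, is a nondecreasing function of these independent variables. By Harris' inequality \cite{H}, nondecreasing functions of independent variables have nonnegative covariance. Refining the boxes and using martingale convergence, we get ${\rm Cov}(F_1,F_2)\ge0$. Thus $\mathcal R_{g_1(X^\theta),g_2(X^\theta)}\ge\la g_1(X^\theta)\ra\la g_2(X^\theta)\ra$, and we integrate against $p_r$. $\Box$\bigskip

{\bf Estimates uniform in time}. Until the paragraph on extinction we assume $\kappa<\infty$, so that $\kappa(r)\to0$ as $r\to\infty$.

\begin{Lemma}\label{apriori}
Let $X=X^\theta$. There is $C$, independent of $\theta$ and $T$, such that
\begin{equation}\label{mom}
\la\beta(X)\ra_T\le C\theta(1+\theta)^{m-1},\qquad\la X^{m+1}\ra_T\le C\theta(1+\theta)^m .
\end{equation}
Moreover, for each $\theta$,
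\begin{align}
\lim_{r\to\infty}\sup_T\,\la|S_rX-\theta|\ra_T&=0,\label{dec}\\
\lim_{A\to\infty}\sup_T\,\la X^{m+1}\one_{\{X>A\}}\ra_T&=0 .\label{ui}
\end{align}
\end{Lemma}

{\bf Proof}. Use \eqref{id1} with $Y_i=X-\theta$, $b_i=\beta(X)$ and $Z_i=X$. The quantity $\la Y_1\,k*Y_2\ra$ is nonnegative and vanishes at $t=0$. The right side is at most $\kappa(r)\la X^2\ra$. Since $S_RX\to\theta$ as $R\to\infty$, we get
\begin{equation}\label{energy}
2\la\beta(X)(S_rX-\theta)\ra_T\le\kappa(r)\la X^2\ra_T,\qquad r\ge0 .
\end{equation}
Take $r=0$. Since $m>1$, we can choose $h=C(1+\theta)\ge1+2\theta$ so that $\beta(u)\ge2\kappa u$ for $u\ge h$. Then
$$
2\beta(u)(u-\theta)-\kappa u^2\ge\tfrac12u\beta(u)\one_{\{u>h\}}-Ch^mu,\qquad u\ge0 .
$$
As $\la X\ra=\theta$, this gives $\la X\beta(X)\one_{\{X>h\}}\ra_T\le Ch^m\theta$. On $[0,h]$ we have $\beta(u)\le Ch^{m-1}u$, and \eqref{mom} follows.

In the rest of the proof $C$ may depend on $\theta$. The left side of \eqref{energy} is twice the time average of $\mathcal C_r(\beta,{\rm id})$. Suppose that $g_1$, $\beta-g_1$, $g_2$ and ${\rm id}-g_2$ are nonnegative and nondecreasing. By bilinearity and Lemma \ref{fkg}, $\mathcal C_r(g_1,g_2)\le\mathcal C_r(\beta,{\rm id})$. Therefore
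\begin{equation}\label{cov}
\frac1T\int_0^T\mathcal C_r(g_1,g_2)\,dt\le C\kappa(r).
\end{equation}
Take $g_2(u)=(u\wedge A-A^{-1})_+$ and $g_1=\alpha_1A^{1-m}g_2$, with $A>1$. We have $\mathcal C_{2r}(g_2,g_2)=\|S_rg_2(X)-\la g_2(X)\ra\|_2^2$ and $0\le u-g_2(u)\le(1+u^2)/A$. Hence
$$
\la|S_rX-\theta|\ra_T\le CA^{-1}+C\big(A^{m-1}\kappa(2r)\big)^{1/2},
$$
which proves \eqref{dec}.

For \eqref{ui} let $A>1+\theta$. In Lemma \ref{basic}(d) choose $g$ with $\one_{[2A,\infty)}\le g''\le\one_{[A,\infty)}$, and put $y=\Gamma(X)$. Since $g(\theta)=0$, that lemma and \eqref{mom} give $\la|\nabla y|^2\ra_T\le CA^{1-m}$.

Now take $g_1=(\beta-\beta(A))_+$ and $g_2(u)=(u-A)_+$. By the Cauchy--Schwarz inequality $\Gamma^2\le g_1g_2$, and then $(S_ry)^2\le S_rg_1(X)\,S_rg_2(X)$. Also $\la g_2(X)\ra\le\theta$ and $\la g_1(X)\ra_T\le C/A$. So \eqref{cov} yields $\la(S_ry)^2\ra_T\le C/A+C\kappa(2r)$. Finally $\Gamma(u)^2\ge cu^{m+1}$ for $u\ge4A$. Using \eqref{spec} we arrive at
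$$
\la X^{m+1}\one_{\{X\ge4A\}}\ra_T\le C\la y^2\ra_T\le C\big(rA^{1-m}+A^{-1}+\kappa(2r)\big).
$$
The choice $r=A^{(m-1)/2}$ gives \eqref{ui}. $\Box$\bigskip

{\bf Ordering}. The next lemma says that, at most times, the difference of two solutions has essentially one sign on any block of fixed size.

\begin{Lemma}\label{order}
Let $X_n,Y_n$ be regular solutions to \eqref{spme} and let $T_n\to\infty$. Assume that $(X_n\vee Y_n)^{m+1}$ is uniformly integrable under $\la\cdot\ra_{T_n}$. Put $w=X_n-Y_n$ and $b=\beta(X_n)-\beta(Y_n)$. Then for every $r>0$, as $n\to\infty$,
\begin{equation}\label{ord}
\big\la(S_rb\;S_rw)_-\big\ra_{T_n}\to0,\qquad\big\la S_r|w|-|S_rw|\big\ra_{T_n}\to0 .
\end{equation}
\end{Lemma}

{\bf Proof}. We drop the index $n$ and put $M=X\vee Y$, $\mu(t)=\la X(t)\wedge Y(t)\ra$ and $L=\sqrt T$. Fix $s\in[0,T-L]$. Let $Z$ be the solution with datum $X(s)\wedge Y(s)$ at time $s$. Then $Z\le X\wedge Y$, so $Z$ is regular. Set
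$$
w_1=X-Z,\quad w_2=Y-Z,\quad b_1=\beta(X)-\beta(Z),\quad b_2=\beta(Y)-\beta(Z).
$$
We have $dw_i=\Delta b_i\,dt+w_i\,dW$, and
$$
w_1\ge w_+,\qquad w_2\ge w_-,\qquad b_1\ge b_+,\qquad b_2\ge b_- .
$$
Apply \eqref{id1} to $w_1,w_2$ with $k=k_{0,r}$. Its right side is nonnegative because $Q\ge0$, and $0\le\la w_1\,k*w_2\ra\le r\la M^2\ra$. With $J=b_+S_rw_-+b_-S_rw_+$ we obtain
\begin{equation}\label{ord1}
\int_s^{s+L}\la J\ra\,dt\le\int_s^{s+L}\la b_1w_2+b_2w_1\ra\,dt+r\la M^2(s+L)\ra .
\end{equation}

Let $v=w_1\wedge w_2=X\wedge Y-Z$. The mean of $Z$ is conserved, so $\la v(t)\ra\le\mu(s+L)-\mu(s)$ on $[s,s+L]$, by \eqref{contr}. Where $X\ge Y$ we have $w_2=v$, $b_2\le C(1+M^{m-1})v$, $w_1\le M$ and $b_1\le\beta(M)$. The other case is symmetric. Hence for $A\ge1$
$$
b_1w_2+b_2w_1\le C(1+M^m)v\le CA^mv+CM^{m+1}\one_{\{M>A\}} .
$$
Insert this in \eqref{ord1}, integrate over $s$ and divide by $LT$. Since $\mu$ is nondecreasing and bounded by $\la X\ra\le C$, the integral of $\mu(s+L)-\mu(s)$ is at most $CL$. This gives
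$$
\frac1T\int_L^{T-L}\la J\ra\,dt\le CA^m\frac LT+C\la M^{m+1}\one_{\{M>A\}}\ra_T+\frac rL\la M^2\ra_T .
$$
The two remaining time intervals are negligible, because $J\le C(1+M^{m+1}+S_rM^{m+1})$ is uniformly integrable. Letting $n\to\infty$ and then $A\to\infty$, we find $\la J\ra_T\to0$ for every $r$.

Using this with $2r$ in place of $r$, and the symmetry of $S_r$, we get
$$
\la S_rb_+\,S_rw_-+S_rb_-\,S_rw_+\ra_T\to0 .
$$
The expression in brackets dominates $(S_rb\,S_rw)_-$. Since $b_+\ge cw_+^m$, by Jensen's inequality it also dominates $c(S_rw_+\wedge S_rw_-)^{m+1}$. As $S_r|w|-|S_rw|=2(S_rw_+\wedge S_rw_-)$, both limits follow. $\Box$\bigskip

{\bf Stationary solutions}. Fix $\theta$ and put
$$
\mathfrak d(T,T')=\|X(0;-T,\theta)-X(0;-T',\theta)\|_1 .
$$
By invariance under time shifts, $\mathfrak d(T,T+s)=\|X^\theta(T)-X(T;-s,\theta)\|_1$.

Let $\sigma$ be independent of $\xi$. We take it to be either a constant in $[0,T]$, or uniform on $[0,S]$ with $S\ge T$. Let $Y(t)=X(t;-\sigma,\theta)$ for $t\ge0$. This is a regular solution. In both cases
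$$
\la F(Y)\ra_T\le2\sup_{T'}\,\la F(X^\theta)\ra_{T'}
$$
for every nonnegative map $F$ on fields that commutes with translations. So \eqref{dec} and \eqref{ui} hold for $Y$, uniformly in the choice of $\sigma$. With $w=X^\theta-Y$, \eqref{contr} gives
$$
\E\,\mathfrak d(T,T+\sigma)\le\la|w|\ra_T\le\la S_r|w|-|S_rw|\ra_T+\la|S_rX^\theta-\theta|\ra_T+\la|S_rY-\theta|\ra_T .
$$
By Lemma \ref{order} and \eqref{dec}, the left side tends to zero along any sequence $T_n\to\infty$, for any choice of $\sigma_n$ as above. In other words, as $T\to\infty$,
$$
\mathfrak d(T,T+s)\to0\ \mbox{ for each }s,\qquad\eps(T):=\sup_{S\ge T}\frac1S\int_0^S\mathfrak d(T,T+s)\,ds\to0 .
$$
Average the inequality
$$
\mathfrak d(T,T')\le\mathfrak d(T,T+s)+\mathfrak d(T+s,T'+s)+\mathfrak d(T',T'+s)
$$
over $s\in[0,S]$ and let $S\to\infty$. The middle term disappears, and we get $\mathfrak d(T,T')\le\eps(T)+\eps(T')$. Hence the limit $\bar X^\theta$ exists, and $\|X^\theta(t)-\bar X^\theta(t)\|_1\to0$ as $t\to\infty$.

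The field $\bar X^\theta$ is an adapted function of $\xi$. It is stationary in space and time, has mean $\theta$, and is nondecreasing in $\theta$. In particular
\begin{equation}\label{lip}
\|\bar X^\theta-\bar X^{\theta'}\|_1=|\theta-\theta'| .
\end{equation}
We fix a jointly measurable version which is right continuous in $\theta$. By \eqref{contr}, $X(t;s,\bar X^\theta(s))=\bar X^\theta(t)$. By Fatou's lemma $\bar X^\theta$ satisfies \eqref{mom}, so it is a distributional solution by Lemma \ref{basic}(c).

Dominated convergence shows that $\Phi$ is continuous. It is strictly increasing because $\beta$ is, and $\Phi(0)=0$. Finally \eqref{ui} gives $\la|\beta(X^\theta)-\beta(\bar X^\theta)|\ra_T\to0$. By the ergodic theorem, therefore,
\begin{equation}\label{ref}
\lim_{r\to\infty}\limsup_{T\to\infty}\,\big\la|S_rX^\theta-\theta|+|S_r\beta(X^\theta)-\Phi(\theta)|\big\ra_T=0 .
\end{equation}

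\bigskip
{\bf Local equilibrium}. The following lemma will give both \eqref{conv} and \eqref{hydro}.

\begin{Lemma}\label{loc}
Let $T_n\to\infty$. Let $(X_n(0),\rho_n)$ be homogeneous and independent of $\xi$, both with values in $[0,A]$. Let $X_n$ solve \eqref{spme} and let $\partial_t\rho_n=\Delta\Phi(\rho_n)$ on $[0,T_n]$. Assume that for all $z\in\R^d$ and $a>0$
\begin{equation}\label{hyp}
\la|\tau_z\rho_n-\rho_n|\ra_{T_n}\to0,\qquad\|S_{aT_n}(X_n(0)-\rho_n(0))\|_2\to0 .
\end{equation}
Then $\la|X_n-\bar X^{\rho_n}|\ra_{T_n}\to0$.
\end{Lemma}

{\bf Proof}. Since $X_n\le X^A$, \eqref{ui} shows that $X_n^{m+1}$ is uniformly integrable under $\la\cdot\ra_{T_n}$. By \eqref{hyp}, for every continuous $g$, every $r$ and every finite $p$,
\begin{equation}\label{slow}
\la|S_rg(\rho_n)-g(\rho_n)|^p\ra_{T_n}\to0 .
\end{equation}
We write $U=S_rX_n$ and $V=S_r\beta(X_n)$.

{\it Step 1: the energy estimate.} Put $Y=X_n-\rho_n$ and $b=\beta(X_n)-\Phi(\rho_n)$, so that $dY=\Delta b\,dt+X_ndW$. Fix $N\ge1$ and let $R=NT_n$. Identity \eqref{id1} with $k=k_{2r,R}$ gives
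\begin{equation}\label{rel}
2\la S_rb\,S_rY\ra_{T_n}\le\int_0^N\|S_{aT_n/2}Y(0)\|_2^2\,da+2\la b\,S_RY\ra_{T_n}+C\kappa(2r).
\end{equation}
The first term on the right tends to zero, by \eqref{hyp} and bounded convergence. For the second we apply $S_R$ to the equation for $Y$. Using $|\Delta p_R|_1\le C/R$ and It\^o's isometry, we get for $t\le T_n$
$$
\|S_RY(t)\|_1\le\|S_RY(0)\|_1+\frac{CT_n}R+C\Big(T_n\int p_{2R}\,Q\Big)^{1/2}.
$$
The function $s\mapsto\int p_sQ=|S_{s/2}q|_2^2$ is nonincreasing, so $R\int p_{2R}Q\le\kappa(R)\to0$. Thus $\limsup_n\la|S_RY|\ra_{T_n}\le C/N$.

Now $|S_RY|^{m+1}$ is uniformly integrable and $\la|b|^{(m+1)/m}\ra_{T_n}\le C$. Hence the second term in \eqref{rel} vanishes when $n\to\infty$ and then $N\to\infty$. With \eqref{slow} we conclude that
\begin{equation}\label{m1}
\limsup_{n\to\infty}\,\big\la(V-\Phi(\rho_n))(U-\rho_n)\big\ra_{T_n}\le C\kappa(2r).
\end{equation}

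{\it Step 2: block averages.} We claim that
\begin{equation}\label{block}
\lim_{r\to\infty}\limsup_{n\to\infty}\,\la|U-\rho_n|\ra_{T_n}=0 .
\end{equation}
We use Minty's monotonicity argument. By Lemma \ref{order}, for every $\theta\ge0$ and every $r$,
\begin{equation}\label{m2}
\big\la\big((V-S_r\beta(X^\theta))(U-S_rX^\theta)\big)_-\big\ra_{T_n}\to0 .
\end{equation}
The variables $U$, $V$ and $UV$ are uniformly integrable, uniformly in $r$ and $n$.

Suppose \eqref{block} fails. By a diagonal argument we find $r_j,n_j\to\infty$ along which the law of $(U,V,\rho_n)$ converges to that of a triple $(u,v,\varrho)$ with three properties. First, $\E|u-\varrho|>0$. Second, by \eqref{m1},
$$
\E(v-\Phi(\varrho))(u-\varrho)\le0 .
$$
Third, by \eqref{m2} and \eqref{ref}, almost surely
$$
(v-\Phi(\theta))(u-\theta)\ge0\quad\mbox{for all rational }\theta\ge0 .
$$
Since $u,v\ge0$ and $\Phi$ is continuous with $\Phi(0)=0$, the third property forces $v=\Phi(u)$. Since $\Phi$ is strictly increasing, the second then gives $u=\varrho$. This contradicts the first.

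{\it Step 3: conclusion.} Let $\delta>0$ and $\theta_j=j\delta$. Let $\{\chi_j\}$ be a finite continuous partition of unity on $[0,A]$, with $\chi_j$ supported within distance $\delta$ of $\theta_j$. Put $w_j=X_n-X^{\theta_j}$. As $\rho_n$ is independent of $\xi$, \eqref{lip} and the convergence of $X^{\theta_j}$ to $\bar X^{\theta_j}$ give
$$
\la|X_n-\bar X^{\rho_n}|\ra_{T_n}\le\delta+\sum_j\la\chi_j(\rho_n)|w_j|\ra_{T_n}+o(1).
$$
By \eqref{slow} and the symmetry of $S_r$, we may replace $|w_j|$ by $S_r|w_j|$ with an error $o(1)$. By \eqref{ord} we may then replace it by $|S_rw_j|$. Where $\chi_j(\rho_n)\ne0$ we have
$$
|S_rw_j|\le|U-\rho_n|+\delta+|S_rX^{\theta_j}-\theta_j| .
$$
Let $n\to\infty$ and then $r\to\infty$, using \eqref{block} and \eqref{dec}. The upper limit in question is at most $2\delta$, and $\delta$ is arbitrary. $\Box$\bigskip

{\bf Convergence and classification}. Let $X_0$ be admissible and bounded. The field $\rho_n=\Theta$ solves the effective equation and satisfies \eqref{hyp}, by the ergodic theorem. So $\la|X-\bar X^\Theta|\ra_T\to0$. Approximating $\Theta$ by simple random variables and using \eqref{contr} and \eqref{lip}, we see that $\bar X^\Theta$ is the solution with datum $\bar X^\Theta(0)$. Hence $\|X(t)-\bar X^\Theta(t)\|_1$ is nonincreasing, and \eqref{conv} follows.

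For a general admissible $X_0$, replace $X_0$ by $X_0\wedge A$. By \eqref{contr} and \eqref{lip}, this changes each of the two fields in \eqref{conv} by at most $\|(X_0-A)_+\|_1$. So \eqref{conv} holds for $X_0$ too.

The law of $\bar X^\Theta(t)$ is $\int\nu_\theta\,\P(\Theta\in d\theta)$ for every $t$. By \eqref{conv}, any invariant law is of this form. Conversely, each $\nu_\theta$ is invariant because $\bar X^\theta(0)$ is independent of the future of the noise, and hence so is each mixture. This proves part (i).

\bigskip
{\bf Extinction}. Now let $\kappa=\infty$ and $\theta=\la X_0\ra$. Suppose that \eqref{ext} fails. Then along some $T_n\to\infty$ the law of $X$ under $\la\cdot\ra_{T_n}$ converges weakly to a probability measure $\pi$ with mean $a\in(0,\theta]$. Put $\ell(A)=\int(u-A)_+\pi(du)$. We choose $A_0$, $M$, $N$ and $A$, in this order, so that
\begin{equation}\label{const}
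\ell(A_0)\le\frac a8,\qquad\frac{A_0}{\sqrt{2M}}\le\frac a8,\qquad\frac\theta N\le\frac a8,\qquad(1+2M)\ell(A)\le\frac a8 .
\end{equation}
The functions $r\mapsto\la(S_r(X\wedge A))^2\ra_{T_n}$ are nonincreasing and uniformly bounded. By Helly's theorem we may assume that they converge pointwise to a function $\psi$.

Let $\sigma_n$ be uniform on $[0,T_n]$ and independent of $(X_0,\xi)$. Then $X_n(t)=X(\sigma_n+t)$ solves \eqref{spme} with the noise $W_n(t)=W(\sigma_n+t)-W(\sigma_n)$. The law of $\sigma_n+t$ differs from that of $\sigma_n$ by at most $t/T_n$ in total variation. So, for bounded $t$, the law of $X_n(t)$ converges to $\pi$, and $y_n=X_n\wedge A$ satisfies $\|S_ry_n(t)\|_2^2\to\psi(r)$.

For $\lambda>0$ put
$$
K=\int G_\lambda Q\,dx,\qquad T=\frac N{\lambda K}.
$$
Then $K\to\infty$ as $\lambda\to0$. We write $[F_n]=\limsup_n\la F_n\ra_T$. Below, $o(1)$ refers to the limit $\lambda\to0$, taken after $n\to\infty$.

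{\it Step 1: a subsolution that loses little mass.} Let $V_n$ solve
$$
dV_n=(\Delta-\lambda)\beta(V_n)\,dt+V_n\,dW_n,\qquad V_n(0)=y_n(0).
$$
By Lemma \ref{basic}, $V_n\le X_n$, and $\|V_n(t)\|_2$ is bounded uniformly in $n$ and $t\le T$. From
$$
(V_n-A')_+\le(X_n\wedge B-A')_++(V_n-B)_+
$$
we get, letting $n\to\infty$ and then $B\to\infty$,
\begin{equation}\label{tail}
[(V_n-A')_+]\le\ell(A')\qquad\mbox{for every }A'.
\end{equation}
By \eqref{id2},
$$
2\la V_n\beta(V_n)\ra_T\le K\big(A^2/N+\la V_n^2\ra_T\big).
$$
Let $h=(mK/\alpha_1)^{1/(m-1)}$, so that $\beta(u)\ge Ku$ for $u\ge h$. Then
$$
\la V_n\beta(V_n)\one_{\{V_n>h\}}\ra_T\le K\big(A^2/N+\la(V_n\wedge h)^2\ra_T\big).
$$
Dividing by $h$ and using $V_n\le X_n$, we obtain
\begin{equation}\label{flux}
\frac{[\beta(V_n)]}K\le\frac{A^2}{Nh}+\int\Big(\frac{\beta(u\wedge h)}K+\frac{(u\wedge h)^2}h\Big)\pi(du)=o(1).
\end{equation}
Indeed, for small $\lambda$ the integrand is at most $Cu$, and it tends to zero pointwise.

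Since $\lambda T=N/K$, \eqref{mass} and \eqref{flux} give
\begin{equation}\label{keep}
\liminf_n\,\la V_n\ra_T\ge a-\ell(A)-o(1).
\end{equation}
We also have $|V_n-y_n|\le2(V_n-A)_++y_n-V_n$ and $\la y_n\ra_T\to a-\ell(A)$. Therefore
\begin{equation}\label{close}
[\,|V_n-y_n|\,]\le2\ell(A)+o(1).
\end{equation}

{\it Step 2: a bounded test field.} Put $D=MK$ and $\gamma(u)=(1-|u|)_+$. Let $\zeta_n$ be the mild solution, see \cite{Da}, to the semilinear equation with Lipschitz coefficient
$$
d\zeta_n=D(\Delta-\lambda)\zeta_n\,dt+\gamma(\zeta_n)\,dW_n,\qquad\zeta_n(0)=0 .
$$
It is homogeneous. Apply It\^o's formula to $\la g(\zeta_n)\ra$, where $g\ge0$ is convex with $g''$ bounded and vanishes exactly on $[-1,1]$. Since $g''\gamma^2=0$, this gives $|\zeta_n|\le1$. The mild formulation, with $0\le\gamma\le1$ and $Q\ge0$, and It\^o's formula for $\la\zeta_n^2\ra$ give for $t\le T$
\begin{equation}\label{zeta}
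\|\zeta_n(t)\|_2^2\le\frac K{2D}=\frac1{2M},\quad\|S_R\zeta_n(t)\|_2^2\le T|S_Rq|_2^2,\quad\la|\nabla\zeta_n|^2\ra_T\le\frac{Q(0)}{2D}.
\end{equation}

Apply \eqref{id2} to the pair $V_n,\zeta_n$ and divide by $KT$. As $\la V_n\,G_\lambda*\zeta_n\ra\le\theta/\lambda$, we get
$$
\frac1K\int G_\lambda(z)Q(z)\la V_n\,\tau_z\gamma(\zeta_n)\ra_T\,dz\le\frac\theta N+\frac{\la\beta(V_n)\ra_T}K+M\la V_n\zeta_n\ra_T .
$$
The function $G_\lambda Q/K$ is a probability density, and
$$
V_n\,\tau_z\gamma(\zeta_n)\ge V_n-A_0|\tau_z\zeta_n|-(V_n-A_0)_+ .
$$
So the left side is at least $\la V_n\ra_T-A_0(2M)^{-1/2}-\la(V_n-A_0)_+\ra_T$. Now \eqref{const} and \eqref{tail}--\eqref{close} yield
\begin{equation}\label{lower}
M[y_n\zeta_n]\ge\frac a2-o(1).
\end{equation}

{\it Step 3: the contradiction.} For $r<R$,
$$
\la y_n\zeta_n\ra=\la y_n(\zeta_n-S_r\zeta_n)\ra+\la(S_ry_n-S_Ry_n)\zeta_n\ra+\la y_nS_R\zeta_n\ra .
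$$
Use \eqref{spec} and \eqref{zeta}, and let $n\to\infty$ and then $R\to\infty$. We get
$$
[y_n\zeta_n]\le A\Big(\frac{rQ(0)}{2MK}\Big)^{1/2}+\big(\psi(r)-\psi(\infty)\big)^{1/2}.
$$
The right side tends to zero when $\lambda\to0$ and then $r\to\infty$. This contradicts \eqref{lower} and proves \eqref{ext}. For an invariant law $\la X(t)\wedge1\ra$ is constant in time, so it must be zero. $\Box$

\section{Proof of Theorem \ref{T2}}

{\bf Nondegeneracy}. We have already shown that $\Phi$ is continuous. The upper bound follows from \eqref{mom}, and $\Phi(\theta)\ge c\theta^m$ from Jensen's inequality. For part (i) it remains to prove \eqref{ell}.

Let $\eta$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. It satisfies $|\nabla\eta|\le\eta$ and $|\Delta\eta|\le d\,\eta$. For $\theta<\theta'$ put
$$
w=X^{\theta'}-X^\theta\ge0,\qquad b=\beta(X^{\theta'})-\beta(X^\theta)\ge0,\qquad V=\delta+\eta*w,
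$$
where $\delta>0$. For each $x$, $V(t,x)$ is a semimartingale with drift $\Delta\eta*b$. Its quadratic variation has density $\Sigma^2$, where
$$
\Sigma(t,x)=\big|q*\big(\eta(x-\cdot)w(t)\big)\big|_2 .
$$
It\^o's formula and an integration by parts, which is allowed by homogeneity, give
$$
\frac d{dt}\la V\log V\ra=\la(\Delta\log V)\,\eta*b\ra+\tfrac12\la\Sigma^2/V\ra .
$$
The bounds on $\eta$ imply
$$
\Delta\log V=\frac{\Delta V}V-\frac{|\nabla V|^2}{V^2}\ge-(d+1).
$$
By Jensen's inequality for the norm $|\cdot|_2$, we have $\la\Sigma\ra\ge(\theta'-\theta)|q*\eta|_2$. Also $\la\Sigma^2/V\ra\ge\la\Sigma\ra^2/\la V\ra$. Integrating in time, we find
$$
\frac{\la V\log V\ra(T)-\la V\log V\ra(0)}T+(d+1)\la b\ra_T\ge\frac{|q*\eta|_2^2\,(\theta'-\theta)^2}{2(\theta'-\theta+\delta)} .
$$
By \eqref{mom}, $\la V\log V\ra(T)\le\la V^2(T)\ra$ stays bounded along some sequence $T\to\infty$. Moreover $\la b\ra_T\to\Phi(\theta')-\Phi(\theta)$. Letting $\delta\to0$, we get \eqref{ell} with
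$$
c_q=\frac{|q*\eta|_2^2}{2d+2}.
$$

\bigskip
{\bf Periodic data}. Let $\Lambda$ be a period cell and $0\le\rho_0\le A$. Let $\upsilon$ be uniform on $\Lambda$ and independent of $\xi$. For $\eps_n\to0$ put
$$
T_n=T/\eps_n^2,\qquad\rho_n(t,x)=\rho(\eps_n^2t,\eps_nx+\upsilon),\qquad X_n(0)=\rho_n(0).
$$
These fields are homogeneous. The first condition in \eqref{hyp} follows from the continuity of translations in $L^1((0,T)\times\Lambda)$, and the second is trivial. By translation invariance of the noise, the expectation in \eqref{hydro} with $K=\Lambda$ and $\eps=\eps_n$ equals $T|\Lambda|\,\la|X_n-\bar X^{\rho_n}|\ra_{T_n}$. Thus Lemma \ref{loc} gives \eqref{hydro}. By \eqref{mass} and \eqref{ui} we also have
\begin{equation}\label{per}
\E\int_\Lambda X_\eps(t)=\int_\Lambda\rho_0,\qquad\lim_{\eps\to0}\E\int_0^T\!\!\int_\Lambda\beta(X_\eps)=\int_0^T\!\!\int_\Lambda\Phi(\rho).
\end{equation}

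\bigskip
{\bf Compactly supported data}. Let $L$ be a power of $2$, so large that $\rho_0$ is supported in $[-L/2,L/2]^d$, and let $\Lambda=[-L,L]^d$. Denote by $X_\eps^L$ and $\rho^L$ the solutions corresponding to the $2L$-periodic extension of $\rho_0$. Then $X_\eps\le X_\eps^L$. As $L\to\infty$, $\rho^L$ decreases to a bounded integrable solution to \eqref{eff}, which is $\rho$ by uniqueness \cite{BC}.

Choose $\phi\in C_c^\infty(\Lambda)$ with $0\le\phi\le1$, $\phi=1$ on the support of $\rho_0$, and $|\Delta\phi|\le CL^{-2}$. Testing the equation for $X_\eps$ with $\phi$ and using \eqref{per}, we get for $t\le T$
$$
\E\int_\Lambda(X_\eps^L-X_\eps)(t)\le\int\rho_0-\E\int\phi X_\eps(t)\le CL^{-2}\,\E\int_0^T\!\!\int_\Lambda\beta(X_\eps^L).
$$
Since $\Phi(\theta)\le C\theta$ on $[0,A]$, the limit of the right side as $\eps\to0$ is at most $CL^{-2}T\int\rho_0$. The same computation bounds $\int_\Lambda(\rho^L-\rho)(t)$. By \eqref{lip} and the periodic case, the upper limit in \eqref{hydro} is therefore $O(L^{-2})$. Letting $L\to\infty$ proves \eqref{hydro}.

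For the last assertion of the theorem, approximate $\rho$ in $L^1_{loc}$ by functions that are constant on space-time boxes. The resulting error is controlled by \eqref{lip}. On each box apply the spatial ergodic theorem to $\bar X^\theta$. $\Box$

\section{Concluding remarks}

\hspace{5mm}1) The reason for \eqref{ell} can be read off the stationary states. Let $\beta(u)=u^m$ and $\theta\le1$. Then $\la(\bar X^\theta)^m\ra\ge c\theta$ and $\la(\bar X^\theta)^{m+1}\ra\le C\theta$. By H\"older's and Markov's inequalities, for some fixed $\delta>0$ the probability of $\{\bar X^\theta>\delta\}$ is comparable to $\theta$. Thus a dilute state contains rare regions of height of order one, and in these the diffusion is not degenerate.

2) For compactly supported data, \eqref{ell} gives $\int|x|^2\rho(t)\,dx\ge2d\,c_q\,t\int\rho_0$. Without noise, and for $\beta(u)=u^m$, this moment grows only like $t^{2/(d(m-1)+2)}$.

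3) In Theorem \ref{T1}(ii) we have proved extinction only in time average. We expect that $\la X(t)\wedge1\ra\to0$ for constant data, but we have no proof. We obtain no rates in \eqref{conv} or \eqref{hydro}. All our statements concern the solution \eqref{def}; uniqueness among all distributional solutions in $\R^d$ is not addressed.

4) The sign condition $q\ge0$ is essential to the proofs of Lemmas \ref{fkg} and \ref{order} and of extinction. It would be interesting to remove it, and to treat a nonlinear noise $\sigma(X)dW$.

\end{document}
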